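# Nonlinear effective action of a Gauss-Bonnet brane world and the validity of the moduli approximation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study two branes carrying curvature terms and matter, with Gauss-Bonnet gravity in the bulk. We obtain the nonlinear effective action through four derivatives, for any brane separation and without expanding in the couplings. For empty branes it is a Horndeski theory in which the interbrane distance multiplies the four dimensional Gauss-Bonnet invariant. The moduli approximation was reported to fail in this model. We trace that conclusion to one omitted term and then justify the approximation to all orders. Locally, every analytic solution of the moduli equations lifts to a five dimensional geometry satisfying all bulk equations and junction conditions, up to an error exponentially small in the wavelength. Conversely, the metric and radion determine the bulk to the same accuracy.

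## 1 Introduction

In the Randall-Sundrum (RS) model [1], two $Z_2$ symmetric branes of opposite tension bound a slice of AdS$_5$,

$$ds^2=e^{-2kz}\eta_{\mu\nu}dx^\mu dx^\nu+dz^2 .\tag{1.1}$$

The massless fields are a graviton and a radion [2]. At long distances they obey a nonlinear scalar-tensor theory, which follows either from a gradient expansion of the field equations or from inserting the moduli in the action [3]. Its four-derivative corrections were constrained by a symmetry argument, up to free constants, in [4]. They were computed in [5] in the limit where the 4D graviton decouples.

With Gauss-Bonnet (GB) gravity in the bulk and curvature terms on the branes, the action is

$$S=\frac1{2\kappa_5^2}\int d^5x\sqrt{-g_5}\left[\mathcal R-2\Lambda+\alpha(\mathcal R^2-4\mathcal R_{ab}\mathcal R^{ab}+\mathcal R_{abcd}\mathcal R^{abcd})\right]+\sum_\pm\left\{\frac1{\kappa_5^2}\int_\pm d^4x\sqrt{-q}\left[\mp T_0+\frac{\beta_\pm}2R+\mathcal L_{\rm M}\right]+S_\pm\right\}.\tag{1.2}$$

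Here $q$ is the induced metric, $\mathcal L_{\rm M}$ is the Gibbons-Hawking-Myers term [6] and $S_\pm$ are the matter actions. The metric (1.1) is a solution when

$$\Lambda=-6k^2(1-2\alpha k^2),\qquad T_0=6k-8\alpha k^3 .\tag{1.3}$$

The $\beta_\pm$ terms can remove a tachyon which is otherwise present [7]. We shall use the constants

$$w_\pm=1+4\alpha k^2\pm\beta_\pm k,\qquad c=1-4\alpha k^2,\qquad c_E=1-12\alpha k^2,\qquad \kappa_4^2=k\kappa_5^2,\tag{1.4}$$

and assume $w_\pm>0$ and $c\neq0$.

Brax, Chatillon and Steer [8] solved the linearised equations of (1.2) and deduced the two-derivative action to quadratic order in the fields. In the moduli approximation they found a different action, with an additional scalar. They concluded that dimensional reduction does not commute with variation, and left the explanation open. Nonlinear equations for a single GB brane were later obtained to second order in gradients [9], but they contain a tensor which brane data do not determine. The GB correction to the radion action in the decoupling limit was given in [5]. We know of no bound on the remainder of these expansions for general time dependent nonlinear fields, even at $\alpha=0$.

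Our purpose is to derive the closed nonlinear theory for (1.2) and to bound its error. In Section 2 we rewrite the action exactly and integrate out the Kaluza-Klein (KK) modes, arriving at the four-derivative actions (2.15) and (2.19). In Section 3 we remove the discrepancy found in [8]. We then prove that reduction and variation commute at every order, and that the optimally truncated expansion has an exponentially small remainder. Section 4 summarises the results and their limits.

## 2 Low energy action and nonlinear equations of motion

### 2.1 The action between the branes

Place the positive and negative tension branes at $y=0$ and $y=1$, and write

$$ds^2=N^2dy^2+q_{\mu\nu}(dx^\mu+N^\mu dy)(dx^\nu+N^\nu dy),\qquad K_{\mu\nu}=\frac{\partial_yq_{\mu\nu}-2\nabla_{(\mu}N_{\nu)}}{2N}.$$

Symmetric tensors are treated as matrices with mixed indices. We write $A\cdot B={\rm tr}\,AB$, and $e_n$ for the elementary symmetric polynomials. The Einstein tensor, Weyl tensor and GB invariant of a 4D metric are $G$, $C$ and $\mathcal G$.

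The bulk and Myers terms of (1.2) combine into $\kappa_5^{-2}\int d^4x\,dy\,N\sqrt{-q}\,\mathcal L$, with the first order Lagrangian [10]

$$\mathcal L=R-2\Lambda+2e_2(K)+\alpha\left[\mathcal G+\Pi(K)-8e_4(K)\right],\qquad \Pi(K)=\delta^{\mu\nu\rho\sigma}_{abcd}R^{ab}{}_{\mu\nu}K^c_\rho K^d_\sigma .\tag{2.1}$$

Now set $K=-k\mathbb 1+\Theta$, so that $\Theta$ vanishes on (1.1). We have

$$\begin{aligned}e_2(K)&=6k^2-3ke_1(\Theta)+e_2(\Theta),\\ e_4(K)&=\textstyle\sum_{n=0}^4(-k)^{4-n}e_n(\Theta),\\ \Pi(K)&=4k^2R+8k\,G\cdot\Theta+\Pi(\Theta).\end{aligned}$$

With (1.3), this gives

$$\mathcal L=-T_0\,{\rm tr}K+(1+4\alpha k^2)R+8\alpha k\,G\cdot\Theta+2c\,e_2(\Theta)+\alpha\left[\mathcal G+\Pi(\Theta)+8ke_3(\Theta)-8e_4(\Theta)\right].\tag{2.2}$$

The first two terms are integrated by means of

$$\frac{d}{dy}\int\!\sqrt{-q}=\int\! N\sqrt{-q}\,{\rm tr}K,\qquad \frac{d}{dy}\int\!\sqrt{-q}\,R=-2\int\! N\sqrt{-q}\,(kR+G\cdot\Theta).$$

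The tensions cancel, and we are left with

$$S=\frac1{2\kappa_4^2}\int d^4x\left(w_+\sqrt{-q}\,R\big|_{0}-w_-\sqrt{-q}\,R\big|_{1}\right)+S_++S_-+\frac1{\kappa_5^2}\int d^4x\,dy\,N\sqrt{-q}\,L,\tag{2.3}$$

$$L=c\left[2e_2(\Theta)-\frac1kG\cdot\Theta\right]+\alpha\left[\mathcal G+\Pi(\Theta)+8ke_3(\Theta)-8e_4(\Theta)\right].\tag{2.4}$$

This identity is exact and holds for any lapse and shift.

### 2.2 Low energy limit

We count each 4D derivative as a small parameter $\epsilon$. The tensor $\Theta$ and the matter stress tensors $T_\pm$ count as $\epsilon^2$. Following [3], we take

$$N=r(x),\qquad N^\mu=0,\qquad q=a^2\hat g,\qquad a=e^{-\sigma y},\qquad \sigma=kr,\qquad \hat g|_{y=0}=g,\tag{2.5}$$

so that $\Theta=\hat g^{-1}\partial_y\hat g/2r$. This gauge can be reached order by order. Indeed, a diffeomorphism changes $N^\mu$ by $\partial_y\zeta^\mu$ and $N$ by $\partial_y(N\zeta^y)$, where only $\zeta^y$ must vanish on the branes. Section 3.4 shows that no field equation is lost.

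Since $L=O(\epsilon^4)$, the two-derivative action consists of the brane terms of (2.3). With $g_-=e^{-2\sigma}g$,

$$S_2=\frac1{2\kappa_4^2}\int d^4x\left(w_+\sqrt{-g}\,R[g]-w_-\sqrt{-g_-}\,R[g_-]\right)+S_+[g]+S_-[g_-].\tag{2.6}$$

Its gravitational equations are

$$w_+G[g]-\kappa_4^2T_+=t,\qquad {\rm tr}\,t=0,\qquad\text{where}\quad t^\mu_\nu\equiv e^{-4\sigma}\left(w_-G[g_-]+\kappa_4^2T_-\right)^\mu_\nu .\tag{2.7}$$

We assume $\Psi\equiv w_+-w_-e^{-2\sigma}>0$ and define

$$g_E=\Psi g,\qquad \tanh\rho=e^{-s},\qquad s=kr+\tfrac12\ln(w_+/w_-).$$

Then

$$S_2=\frac1{2\kappa_4^2}\int d^4x\sqrt{-g_E}\left[R-6(\partial\rho)^2\right]+S_+\Big[\frac{\cosh^2\!\rho}{w_+}g_E\Big]+S_-\Big[\frac{\sinh^2\!\rho}{w_-}g_E\Big].\tag{2.8}$$

The quadratic expansion of (2.8) is the action of [8]. We see that it holds nonlinearly for all $\alpha$.

### 2.3 Kaluza-Klein corrections

Let $z=ry$. The metric on the second brane is $g_-(1+2\int_0^r\Theta\,dz+\dots)$, so the terms of order $\epsilon^4$ in (2.3) are

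$$S_4=\frac1{\kappa_5^2}\int d^4x\sqrt{-g}\int_0^rdz\left\{\frac1k\,t\cdot\Theta+a^4\left[2c\,e_2(\Theta)-\frac ck\,G\cdot\Theta+\alpha\mathcal G\right]\right\}.\tag{2.9}$$

Here the curvatures are those of $a^2g$ at fixed $y$.

We complete the square with the Schouten tensor $P=\frac12({\rm Ric}-\frac16R)$, as in the Hamilton-Jacobi treatment of holographic flows [11]. It satisfies $G=2(P-{\rm tr}P)$ and $\mathcal G=C^2+16e_2(P)$. In terms of $\theta=\Theta+P/k$, the braces in (2.9) become

$$\frac1k\,t\cdot\theta+2c\,a^4e_2(\theta)-\frac1{k^2}\,t\cdot P+\frac{a^4}{8k^2}\left(c\,C^2-c_E\,\mathcal G\right).\tag{2.10}$$

The last term is the holographic Weyl anomaly of GB gravity [12]. The KK modes appear algebraically, and the stationary point is

$$\Theta=\frac{t-\frac13{\rm tr}\,t}{2ck\,a^4}-\frac1kP[a^2g].\tag{2.11}$$

There the first two terms of (2.10) equal $\left[t\cdot t-\frac13({\rm tr}\,t)^2\right]/(4ck^2a^4)$.

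It remains to integrate over $z$. Write $\sigma_\mu=\nabla_\mu\sigma$, $\sigma_{\mu\nu}=\nabla_\mu\nabla_\nu\sigma$ and $X=\sigma^\mu\sigma_\mu$. From now on, curvatures without an argument refer to $g$. The conformal transformation of $P$ gives

$$a^2P[a^2g]^\mu_\nu=P^\mu_\nu+y\,\sigma^\mu_\nu+y^2\left(\sigma^\mu\sigma_\nu-\tfrac12X\delta^\mu_\nu\right),\tag{2.12}$$

and hence

$$a^4\mathcal G[a^2g]=\mathcal G+8\nabla_\mu\left[-yG^{\mu\nu}\sigma_\nu+y^2(\sigma^\mu\Box\sigma-\sigma^{\mu\nu}\sigma_\nu)-y^3X\sigma^\mu\right].$$

Multiplying by $\sigma$, integrating over $y$ and dropping a divergence, we obtain the Wess-Zumino density familiar from [13],

$$W=\sigma\mathcal G+4G^{\mu\nu}\sigma_\mu\sigma_\nu-4X\Box\sigma+2X^2 .\tag{2.13}$$

Terms proportional to the lower order equations can be removed by field redefinitions, and we write $\simeq$ for equality up to such terms and divergences. Thus ${\rm tr}\,t\simeq0$. Moreover $e^{4\sigma}t$ is conserved with respect to $g_-$. Contracting this conservation law with $f(\sigma)\sigma^\nu$ gives

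$$f\,t^{\mu\nu}\sigma_{\mu\nu}\simeq-f'\,t^{\mu\nu}\sigma_\mu\sigma_\nu.\tag{2.14}$$

In the term $t\cdot P[a^2g]$ we need $f=\int_0^1\sigma y\,e^{2\sigma y}dy$, for which

$$\int_0^1\sigma y^2e^{2\sigma y}dy-f'=-\tfrac12e^{2\sigma}.$$

Collecting everything, we find

$$\boxed{S_4=\frac1{\kappa_4^2k^2}\int d^4x\sqrt{-g}\left\{\frac{e^{4\sigma}-1}{16c}\,t\cdot t-\frac{e^{2\sigma}-1}2\,t\cdot P+\frac{e^{2\sigma}}2\,t^{\mu\nu}\sigma_\mu\sigma_\nu+\frac c8\,\sigma C^2-\frac{c_E}8\,W\right\}}\tag{2.15}$$

This is the complete four-derivative action, with matter on both branes. It has no undetermined coefficient.

### 2.4 Empty branes

Without matter, (2.7) and (2.12) imply

$${\rm tr}P=0,\qquad \Box\sigma=X,\qquad t=2w_+P,\qquad P_{\mu\nu}=h\left(\sigma_{\mu\nu}+\sigma_\mu\sigma_\nu-\tfrac12Xg_{\mu\nu}\right),$$

where $h=\sinh^2\rho$. Setting $H=h(1+h)$, we have $h'=dh/d\sigma=-2H$. The braces in (2.15) reduce to

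$$\alpha k^2\sigma C^2+A\,P\cdot P+B\,P^{\mu\nu}\sigma_\mu\sigma_\nu+\frac{c_E}4X^2,\tag{2.16}$$

with

$$A=\frac{u^2-w_+^2}{4c}-u+w_++c_E\sigma,\qquad B=u-c_E,\qquad u=w_+e^{2\sigma}=w_-\frac{1+h}h .$$

Since $P$ is now conserved, integration by parts gives, for any $f(\sigma)$,

$$f\,P\cdot P\simeq[fh-(fh)']\,P^{\mu\nu}\sigma_\mu\sigma_\nu,\qquad f\,P^{\mu\nu}\sigma_\mu\sigma_\nu\simeq-\tfrac12(fh)'X^2 .\tag{2.17}$$

The total coefficient of $X^2$ is therefore $\frac{c_E}4+(w_--c_E)H+\mathcal O[A]$, where

$$\mathcal O[A]=-\tfrac12\left[h^2\big((3+2h)A-A'\big)\right]'.$$

We need

$$\mathcal O[1]=6H^2,\qquad \mathcal O[u]=w_-H(1+6H),\qquad \mathcal O[u^2]=6w_-^2H^2,\qquad \mathcal O[\sigma]=6\sigma H^2-\tfrac12h^2(7+6h).$$

The coefficient is then

$$6H^2\left[c_E\sigma+(w_+-w_-)\Big(1-\frac{w_++w_-}{4c}\Big)\right]+c_E(1+2h)\Big(\frac14-\frac32H\Big).\tag{2.18}$$

To pass to the Einstein frame we use

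$$\sqrt{-g}\,H^2X^2=\sqrt{-g_E}\,(\partial\rho)^4,\qquad 4H=\sinh^{-2}s,\qquad 1+2h=\coth s.$$

The leading equation $R_{\mu\nu}[g_E]=6\partial_\mu\rho\,\partial_\nu\rho$ also gives $C^2\simeq\mathcal G+48(\partial\rho)^4$ in that frame. The result is

$$\boxed{S_2+S_4=\frac1{2\kappa_4^2}\int d^4x\sqrt{-g_E}\left[R-6(\partial\rho)^2+2\alpha\,kr\,\mathcal G+\frac2{k^2}\,\mathcal F(r)\,(\partial\rho)^4\right]}\tag{2.19}$$

$$\mathcal F=6c\,kr+c_E\sinh2s\,(\cosh2s-4)+\frac3{2c}(w_+-w_-)(4c-w_+-w_-).\tag{2.20}$$

This is a Horndeski action, so its field equations are of second order. That these two operators suffice was shown in general in [14], and similar terms arise in unwarped reductions of Lovelock gravity [15]. What is determined here is their dependence on $r$, $\alpha$ and $\beta_\pm$.

Two limits provide checks.

- At large separation the quartic term tends to $c_E(\partial\sigma)^4/(4\kappa_5^2k^3)$. This is the decoupling limit result of [5], including its GB correction.
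- For $\alpha=\beta_\pm=0$ we find $\mathcal F=16\int_0^{kr}\sinh^4x\,dx$. The correction disappears as $k\to0$ at fixed $r$, as it must, since the unwarped reduction of Einstein gravity is exact.

The $r\mathcal G$ term has a direct consequence. On a Schwarzschild background with mass parameter $M$ and areal radius $d$, both in the Einstein frame, $\mathcal G=48M^2/d^6$. The radion equation becomes $\Box(kr)=-\frac23\alpha\sinh^2\!s\;\mathcal G$ at leading order. Its solution regular at the horizon has the usual scalar-GB profile [16],

$$k\,\delta r=\frac{4\alpha\sinh^2s}{3Md}\left(1+\frac Md+\frac{4M^2}{3d^2}\right).\tag{2.21}$$

A large black string stretched between the branes thus carries a radion charge whenever $\alpha\ne0$. For $\alpha>0$ it pushes the branes apart.

## 3 The Moduli Space Approximation

### 3.1 The moduli action

The ansatz of [8] is $ds^2=e^{-2kz}g_{\mu\nu}(x)dx^\mu dx^\nu+dz^2$, with branes at $z=\phi_\pm(x)$. We foliate it by the surfaces $z=\phi_++y(\phi_--\phi_+)$. On these $\Theta=O(\epsilon^2)$, so the bulk integral in (2.3) is $O(\epsilon^4)$. The induced metrics are $e^{-2k\phi_\pm}g+O(\epsilon^2)$. The gravitational action at two derivatives is therefore

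$$S_{\rm mod}=\frac1{\kappa_5^2}\sum_\pm\pm w_\pm\int d^4x\sqrt{-g}\;e^{-2k\phi_\pm}\left[\frac{R}{2k}+3k(\partial\phi_\pm)^2\right].\tag{3.1}$$

It depends only on $e^{-2k\phi_+}g$ and $\phi_--\phi_+$, and it coincides with (2.6). There is a single scalar.

In [8] the kinetic coefficients are $\pm(3k-36\alpha k^3)$ instead of $\pm3kw_\pm$. The difference is

$$6k^2\left(\pm8\alpha k+\tfrac12\beta_\pm\right).\tag{3.2}$$

The bracket is precisely the coefficient of the induced Ricci scalar in the brane action, $\pm8\alpha k$ being the contribution of the Myers term. For a bent brane,

$$\sqrt{-q}\,R[q]\simeq\sqrt{-g}\,e^{-2k\phi}\left[R[g]+6k^2(\partial\phi)^2\right].\tag{3.3}$$

The mismatch is thus exactly the second term of (3.3). Leaving it out breaks the invariance under $g\to e^{2k\omega}g$, $\phi_\pm\to\phi_\pm+\omega(x)$, and this produces the additional scalar. The omission is harmless in the RS model, where (3.2) vanishes.

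Agreement at lowest order does not yet show that the 4D theory approximates the 5D equations. We now establish this.

### 3.2 The equations for slowly varying fields

Set $k=1$ and rescale the coordinates, so that

$$ds^2=\sigma^2dy^2+\epsilon^{-2}a^2\hat g_{\mu\nu}dx^\mu dx^\nu,\qquad \hat g=g+\epsilon^2\chi,\qquad \chi=\int_0^yv\,dy'.\tag{3.4}$$

Each brane may carry minimally coupled scalars $\varphi$ with analytic potentials of order $\epsilon^2$. We write $U=(g,\sigma,\varphi)$.

We call an expression *regular* if it is built from polynomials in $v$, $\chi$ and the first and second $x$-derivatives of $U,v,\chi$. The coefficients must be analytic in $y$, $\epsilon$, $U$ and $\epsilon^2\chi$. Integration over $y$ and evaluation at $y=0,1$ are allowed. The symbol $[\,\cdot\,]$ stands for any regular expression.

Put $\Theta=\epsilon^2\vartheta$, where $\vartheta=\hat g^{-1}v/2\sigma$. By (2.4), the momentum $p=-\epsilon^{-4}\sqrt{-q}\,\partial L/\partial\vartheta$ is

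$$p=c\sqrt{-q}\,\big(2\vartheta-2\,{\rm tr}\,\vartheta+G[q]\big)+\epsilon^2[\,\cdot\,].\tag{3.5}$$

We move its indices with $\hat g$, and $\nabla$ is now the connection of $q=a^2\hat g$. Varying (2.3) with respect to $\hat g$ gives the bulk equation and the two junction conditions, whose left hand sides are

$$\mathcal E^{\mu\nu}=\partial_yp^{\mu\nu}+\epsilon^2F^{\mu\nu},\qquad J_+=p(0)-p_+,\qquad J_-=p_--p(1).\tag{3.6}$$

Here $p_\pm=\sqrt{-q}\,(w_\pm G\mp\kappa_4^2T_\pm)$ on the respective brane. The term $F$ is regular. Indeed, varying a curvature in (2.4) puts two derivatives on its cofactor, and for $\mathcal G$ that cofactor is the lapse times the divergence-free double dual of the Riemann tensor.

The lapse and shift give the constraints

$$\mathcal H=-{\rm tr}\,p+\epsilon^2[\,\cdot\,],\qquad \mathcal H_\mu=-\nabla_\nu p^\nu_\mu .\tag{3.7}$$

Invariance under 5D diffeomorphisms gives the identities

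$$\partial_y\mathcal H_\mu=\mathcal H\,\partial_\mu\sigma-\nabla_\nu\mathcal E^\nu_\mu,\qquad \partial_y\mathcal H=K\cdot\mathcal E-\frac{\epsilon^2}\sigma\,\partial_\nu\left(\sigma^2q^{\mu\nu}\mathcal H_\mu\right).\tag{3.8}$$

The equations $\mathcal E=0$ and $J_-=0$ are together equivalent to the vanishing of

$$\Delta(y)=p(y)-p_--\epsilon^2\int_y^1F\,dy',$$

since $\partial_y\Delta=\mathcal E$ and $\Delta(1)=-J_-$. By (3.5),

$$\Delta=D(U)\big(v-V(U)\big)+\epsilon^2[\,\cdot\,],\qquad D(U)v=\frac{c\,a^4\sqrt{-g}}{\sigma}\,(v-g\,{\rm tr}\,v).\tag{3.9}$$

Here $V(U)$ is the value of $v$ corresponding to (2.11). It contains two derivatives of $U$. The algebraic map $D$ is invertible because $c\ne0$.

The four dimensional equations are the matter equations, together with the vanishing of

$$\begin{aligned}\mathcal J&\equiv J_+-\Delta(0)=\sqrt{-g}\,(t-w_+G+\kappa_4^2T_+)+\epsilon^2[\,\cdot\,],\\ \mathcal K&\equiv-\int_0^1(\mathcal H+{\rm tr}\,\Delta)\,dy=\sqrt{-g}\;{\rm tr}\,t+\epsilon^2[\,\cdot\,].\end{aligned}\tag{3.10}$$

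At $\epsilon=0$ these are the moduli equations (2.7).

To estimate remainders we use the classical method of majorants. Fix weights $\xi_\mu\geq1$. For a function $f$ analytic near $x=0$, define, with $m$ a multi-index,

$$|f|_n=\max_{|m|=n}\frac{|\partial^mf(0)|}{\xi^m},\qquad \|f\|_\tau=\sum_n|f|_n\frac{\tau^n}{n!}.$$

This norm is finite for small $\tau$, and it bounds $|f|$ on the region $\sum\xi_\mu|x^\mu|\le\tau$. For functions of $y$ we take the supremum over $y$, and for $v$ and $\Delta$ we include one $y$-derivative. Let $I_\mu$ denote integration from $x^\mu=0$. The definition and Leibniz's rule give

$$|\partial_\mu f|_n\le\xi_\mu|f|_{n+1},\qquad |I_\mu f|_{n+1}\le\frac{|f|_n}{\xi_\mu},\tag{3.11}$$

$$\|ff'\|_\tau\le\|f\|_\tau\|f'\|_\tau,\qquad \|\partial_\mu f\|_{\tau-\delta}\le\frac{\xi_\mu}\delta\|f\|_\tau .\tag{3.12}$$

We work at radii $\tau\le\tau_0$, with $\tau_0$ so small that $U$ stays close to $U(0)$ in norm. By (3.12), regular expressions are then bounded and Lipschitz in their arguments on bounded sets, for small $\epsilon$. All constants below are independent of $\epsilon$.

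### 3.3 From five to four dimensions

Let $U$ be bounded in the norm of radius $2\tau_0$, with $U(0)$ in a compact set on which $g$ is Lorentzian and $\sigma,\Psi>0$. Write $v=V(U)+Z$. Then (3.9) reads

$$D^{-1}\Delta=Z-\epsilon^2\mathcal B(Z),$$

where $\mathcal B$ contains at most two derivatives of $Z$.

Suppose that $\tau_0/2\le\tau-\delta<\tau\le\tau_0$ and $\|Z\|_\tau,\|Z'\|_\tau\le\delta^2$. By (3.12), the first and second derivatives of $Z$ and $Z'$ are bounded at radius $\tau-\delta$, uniformly in $\delta$. Hence

$$\|\mathcal B(Z)\|_{\tau-\delta}\le C_0,\qquad \|\mathcal B(Z)-\mathcal B(Z')\|_{\tau-\delta}\le\frac{C_0}{\delta^2}\|Z-Z'\|_\tau .\tag{3.13}$$

Define

$$Z_0=0,\qquad Z_{n+1}=\epsilon^2\mathcal B(Z_n),\qquad v_n[U]=V(U)+Z_n .\tag{3.14}$$

Each $v_n$ is a local covariant function of $U$, obtained by quadratures in $y$. As power series in $\epsilon$, the $v_n$ converge to the unique solution $v_\infty$ of $\Delta=0$. This is the stationary point of the action at fixed $U$.

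Consequently, when we vary $S_{\rm eff}[U]=S[U,v_\infty[U]]$, every term containing $\delta v_\infty$ is multiplied by $\mathcal E$ or $J_-$ and drops out. What remains is $J_+$, $\int\mathcal H\,dy$ and the matter equations, that is, the system (3.10) evaluated on $v_\infty$. *Dimensional reduction therefore commutes with variation at every order.* The first two terms of $S_{\rm eff}$ are (2.6) and, before field redefinitions, (2.9) evaluated on (2.11).

The series need not converge for fixed $\epsilon$, so we truncate it optimally, as is done for slow manifolds of analytic dynamical systems [17]. Choose

$$\delta=2\sqrt{C_0}\,\epsilon,\qquad n_*=\lfloor\tau_0/4\delta\rfloor .\tag{3.15}$$

By (3.13), $\|Z_n\|_{\tau_0-n\delta}\le\delta^2/4$ for $n\le n_*$.

Now take any 5D configuration (3.4) with $v$ bounded at radius $2\tau_0$ and with $\|\Delta\|_{\tau_0}\le\eta\le\epsilon^2$. An exact solution has $\eta=0$. Equation (3.9) gives $\|Z\|_{\tau_0}=O(\epsilon^2)$, which is at most $\delta^2$ after enlarging $C_0$. Then (3.13) implies

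$$\|Z-Z_{n+1}\|_{\tau_0-(n+1)\delta}\le C\eta+\tfrac14\|Z-Z_n\|_{\tau_0-n\delta}.$$

Iterating $n_*$ times, we obtain our first estimate. For some $b>0$,

$$\boxed{\;\|v-v_{n_*}[U]\|_{3\tau_0/4}\le C\left(\eta+e^{-b/\epsilon}\right)\;}\tag{3.16}$$

For fixed $n\geq1$, the choice $\delta=\tau_0/4n$ gives instead the bound $C_n(\eta+\epsilon^{2n+2})$.

Inserting (3.16) in (3.10) gives the following statement. *For every exact 5D solution in this class, the bulk is determined by $U$, and $U$ obeys closed local 4D equations, up to $O(e^{-b/\epsilon})$.*

The exponential in (3.16) cannot be improved, except for the value of $b$. Take $U$ flat, with constant $\sigma$ and no matter, so that all $v_n$ vanish. Consider the wave

$$\hat g=g+\lambda\,\psi(y)\,e^{\mu x^1/\epsilon}(dx^0-dx^3)^2 .$$

A term of order $\lambda^n$ has boost weight $2n$, so a two-index equation is exactly linear in $\lambda$ (compare [18]). The condition $\Delta=0$ becomes

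$$(a^4\psi')'=-\mu^2\sigma^2a^2\psi,\qquad \psi(0)=0,\qquad 2c\,a^2\psi'=(c-w_-)\sigma\mu^2\psi\quad\text{at }y=1.$$

This Bessel problem has nonzero solutions for a sequence of $\mu>0$, since its solutions oscillate as $\sin\mu(e^{\sigma y}-1)$ at large $\mu$. For $\lambda=\epsilon^2e^{-2\mu\tau_0/\xi_1\epsilon}$ the hypotheses of (3.16) hold with $\eta=0$. Yet at the origin $v$ is a nonzero multiple of $e^{-2\mu\tau_0/\xi_1\epsilon}$.

### 3.4 From four to five dimensions

Conversely, let $U_0$ be a real analytic solution of the moduli equations near $x=0$, with $\sigma,\Psi>0$. We use the variables $(g_E,\rho,\varphi)$ and synchronous coordinates for $g_E$, in which $g_E(0)$ is the Minkowski metric. We look for corrections $\gamma_{ij}$, $\delta\rho$ and $\delta\varphi$.

We first impose only $\Delta=0$ and the *reduced* system. This consists of $\mathcal J^{ij}$, $\mathcal K$, the matter equations, and $\mathcal J^{0\mu}$ restricted to $x^0=0$. The remaining equations will follow from (3.8).

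**The linear problem.** By (2.8), at $\epsilon=0$ the second-derivative terms of $\mathcal J$ are a nonzero multiple of $G[g_E]$. Those of $\mathcal K$ are a nonzero multiple of $R[g_E]-6\coth\rho\,\Box\rho$. With coefficients frozen at the origin, the Einstein tensor is

$$2G_{00}=\partial_i\partial_j\gamma_{ij}-\partial_i\partial_i\gamma,\qquad 2G_{0i}=\partial_0\partial_j(\gamma_{ij}-\delta_{ij}\gamma),$$

$$2G_{ij}=\partial_0^2(\gamma_{ij}-\delta_{ij}\gamma)+\text{spatial derivatives}.$$

Take $\xi_1=2$ and $\xi_2=\xi_3=1$. By (3.11), the spatial Laplacian has the right inverse $I_1^2\left[1+(\partial_2^2+\partial_3^2)I_1^2\right]^{-1}$, defined by a geometric series of ratio at most $1/2$.

At $x^0=0$, choose

$$\gamma_{ij}=\psi\,\delta_{ij},\qquad \partial_0(\gamma_{ij}-\delta_{ij}\gamma)=\partial_i\lambda_j+\partial_j\lambda_i-\delta_{ij}\partial_l\lambda_l .$$

Then $G_{00}=-\partial_j\partial_j\psi$ and $2G_{0i}=\partial_j\partial_j\lambda_i$, so the constraints can be solved for any source.

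The evolution equations for $\gamma_{ij}$, and after them those for $\delta\rho$ and $\delta\varphi$, are solved by adding terms of the form $I_0^2(\dots)$. The corresponding geometric series converge once $\xi_0$ is large enough, and we also require $\xi_0\ge16$.

We have thus constructed a right inverse $Q$ of the frozen reduced system, with $|Qf|_{n+2}\le C|f|_n$ and no terms of degree below two. It follows that

$$\|\partial^jQf\|_\tau\le C\tau^{2-j}\|f\|_\tau,\qquad j=0,1,2.\tag{3.17}$$

**The iteration.** Set $U=U_0+Qf$. At $\epsilon=0$ the reduced system takes the form $f+\mathcal N(f)$, with $\mathcal N(0)=0$. It is linear in second derivatives, whose coefficients differ from the frozen ones by $O(\tau_0)$. By (3.17), all its other terms also have Lipschitz constant $O(\tau_0)$ on the unit ball. We fix $\tau_0$ so that the Lipschitz constant of $\mathcal N$ is at most $1/4$.

Now let $Z=(f,\,v-V(U))$. The reduced system and $\Delta=0$ become

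$$Z=\mathcal T(Z)\equiv(-\mathcal N(f),0)+\epsilon^2\mathcal B(Z).\tag{3.18}$$

By (3.17), both $V(U)$ and the derivatives of $U$ up to second order are Lipschitz in $f$, with no loss of radius. Only the derivatives of $v$ cost a factor of at most $\delta^{-2}$. Hence this new $\mathcal B$ also satisfies (3.13).

With $\delta$ as in (3.15), $\mathcal T$ maps the ball $\|Z\|_\tau\le\delta^2$ into the ball $\|Z\|_{\tau-\delta}\le\delta^2$, and it reduces differences by a factor $\frac14+\frac14$. Starting from $Z=0$ and iterating $n_*-1$ times, we reach a real $Z$ such that

$$\|Z\|_{3\tau_0/4}\le\delta^2,\qquad \|Z-\mathcal T(Z)\|_{3\tau_0/4}\le2^{1-n_*}\delta^2 .$$

Call a quantity *negligible* if it is $O(e^{-b/\epsilon})$ for some $b>0$. Derivatives of a negligible quantity are negligible at a slightly smaller radius. We have shown that $\mathcal E$, $J_-$, $\int\mathcal H\,dy$, $J_+^{ij}$, $J_+^{0\mu}|_{x^0=0}$ and the matter equations are negligible.

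**The constraints.** The divergences of $p_\pm$ are proportional to the matter equations. By (3.6) and (3.7), $\mathcal H_\mu$ is therefore negligible at $y=1$. Since the mean of $\mathcal H$ is negligible as well, integrating (3.8) over $y$ gives, up to negligible terms,

$$\|\mathcal H_\mu\|_\tau\le C\|\mathcal H\|_\tau,\qquad \|\mathcal H\|_{\tau-\epsilon}\le C\epsilon\,\|\mathcal H_\mu\|_\tau .$$

Both quantities are bounded to begin with. Applying these inequalities $\lfloor\tau_0/16\epsilon\rfloor$ times shows that they are negligible for all $y$.

Evaluating $\mathcal H_\mu$ at $y=0$, we find that $\nabla_\nu J_+^{\nu\mu}$ is negligible. Integration in time gives

$$J_+^{0\mu}=-I_0\left(\partial_iJ_+^{i\mu}+\Gamma^\mu_{\nu\lambda}J_+^{\nu\lambda}\right)+\text{negligible}.$$

By (3.11), the operator on the right has norm at most $4/\xi_0+O(\tau_0)$, which is below $1/2$ for small $\tau_0$. Hence $J_+^{0\mu}$ is negligible too. This exhausts the field equations, and we have proved the following.

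*Let $U_0$ be a real analytic solution of the moduli equations near a point, with $c\neq0$ and $w_\pm,\sigma,\Psi>0$. There are constants $b,C,\epsilon_0>0$ and a fixed neighbourhood of that point with the following property. For every $\epsilon<\epsilon_0$ there is a two-brane geometry (3.4) over this neighbourhood such that*

$$\boxed{\;|U-U_0|+|\hat g-g|\le C\epsilon^2,\qquad |\mathcal E|+|\mathcal H|+|\mathcal H_\mu|+|J_+|+|J_-|\le Ce^{-b/\epsilon}\;}\tag{3.19}$$

*and the matter equations hold to the same exponential accuracy.*

The neighbourhood has proper size of order $1/\epsilon k$ in time and in space. No symmetry is assumed, and $U_0$ need not be a weak field.

## 4 Conclusion

The moduli approximation is valid for Gauss-Bonnet brane worlds. Once the induced curvature of the bent branes is kept in full, it gives the nonlinear single-scalar action (2.8), and the discrepancy reported in [8] disappears.

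We have computed the next order in closed form. At two derivatives $\alpha$ enters only through $w_\pm$. At four derivatives it appears separately, couples the interbrane distance to the Gauss-Bonnet invariant, and gives black strings a radion charge. All higher orders follow from the recursion (3.14), and the estimates (3.16) and (3.19) control the expansion in both directions. They apply to the RS model as a special case.

These estimates are local and require analytic fields. The lifted geometry solves the 5D equations up to an exponentially small residual; we have not shown that an exact solution lies nearby. Nor do the estimates address stability, for which the KK spectrum must be free of tachyons [7] and ghosts. An extension to finite regularity, as achieved for a scalar field model in [19], would need an initial boundary value theory for (1.2).
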